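# Exact first-passage laws of aging Gaussian processes in confinement

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-passage time (FPT) of an aging random walker to a small target in a large volume is expected to obey scaling laws. These laws rest on heuristic arguments, and they leave the distribution itself and all prefactors undetermined. Here we derive, with proofs, the limiting FPT distribution and all its moments for a broad class of non-compact or marginal scale-invariant Gaussian processes. Rough trajectories give a Weibull law whose shape depends only on the aging exponent and the walk dimension. Smooth trajectories form a different class, in which the FPT encodes the whole distribution of the path length; the three-dimensional random acceleration process is solved in terms of Airy functions. In the marginal case, the dependence on the starting point involves a new exponent, which we compute exactly and which can differ from the previously predicted value 1.

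---

Does aging only shift the time at which a random walker finds a target, or does it change the whole law of this time? The first-passage time (FPT) sets the pace of transport-limited reactions and of random searches [1]. For scale-invariant Markovian walkers in a large volume $V$, its mean is proportional to $V$, and its distribution is asymptotically exponential when exploration is non-compact [2,3]. For Gaussian walkers with memory and stationary increments, the mean has been computed within a closure approximation [4].

Levernier, Bénichou, Guérin and Voituriez [5] extended the theory to aging walkers. They predicted how the FPT distribution scales with the domain size $R$, the target radius $a$ and the initial distance $r$. In the non-compact case, their argument assumes that successive excursions to the boundary are independent. It leaves open all prefactors and a scaling function $h$, expected to be process dependent. Later work treated self-interacting walks, again with undetermined scaling functions [6], and obtained scaling functions for Markovian walkers [7]. Other advances concern compact processes in free space: prefactors of survival probabilities [8], the influence of the initial state [9], and recently the sharp persistence asymptotics of fractional Brownian motion (FBM) [10,11]. To our knowledge, $h$ is still unknown for non-Markovian aging walkers. Here we determine it, together with the prefactors, for non-compact and marginal Gaussian processes.

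We consider a process $X(t)$ in dimension $d\ge2$, with $X(0)=0$, whose coordinates are independent, identically distributed, continuous and centered Gaussian. It is self-similar with index $H=1/d_w>0$, so that $X_i(t)=t^HU_i(\ln t)$ with $U_i$ stationary [12]. Our only further assumption is that

$$\langle U_i(u)U_i(0)\rangle=\int e^{i\omega u}f(\omega)\,d\omega,\qquad f(\omega)\underset{|\omega|\to\infty}{\simeq} f_\infty|\omega|^{-1-2\nu},\tag{1}$$

where $f$ is continuous and strictly positive, $f_\infty>0$, $\nu>0$ and $\nu\neq1$. This covers FBM, initially quenched FBM [13], the random acceleration and random jerk processes, and their scaled versions (see the Supplemental Material, SM). We set $v=\langle X_1(1)^2\rangle$ and $K=\min(\nu,1)$. The increments then satisfy

$$\langle[X_1(t+\tau)-X_1(t)]^2\rangle\underset{\tau\ll t}{\simeq}\sigma^2t^{\alpha}\tau^{2K},\tag{2}$$

where $\alpha=2H-2K$ is the aging exponent of Ref. [5]. Trajectories are *rough* if $K<1$ and *smooth* (differentiable) if $K=1$. We define

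$$\beta=\frac HK=\frac1{1-\alpha d_w/2},\qquad \psi=d-\frac1K,\tag{3}$$

and treat the non-compact case $\psi>0$ and the marginal case $\psi=0$.

The walker starts at a point $x_0$ of the cube $[-R/2,R/2]^d$, with $|x_0|=r>a$, and the target is the ball $B_a$ at the center. The FPT is

$$T=\inf\{t:\ x_0+X(t)\in R\mathbb Z^d+B_a\}.$$

This describes periodic boundaries, and also reflecting walls defined by folding the trajectory into the cube. We write $P(a/r)$ for the probability of ever reaching the target in unbounded space, and $\omega_n$ for the volume of the $n$-dimensional unit ball. The time scale predicted in Ref. [5] is

$$T_{\rm typ}=\begin{cases}(V/a^{\psi})^{1/\beta}&(\psi>0)\\ [V\ln(R/a)]^{1/\beta}&(\psi=0),\end{cases}\qquad V=R^d.\tag{4}$$

Our main result concerns the limit $R/a\to\infty$. If $\psi>0$, we assume that $x_0/a$ is fixed, or that $r/a\to\infty$, in which case $P(a/r)$ below is to be read as 0. If $\psi=0$, we assume that $\ln(r/a)/\ln(R/a)\to\rho\in(0,1]$. Then, for every $\eta>0$,

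$$\mathbb P(T>\eta T_{\rm typ})\longrightarrow\Pi\,\mathcal S(\eta),\tag{5}$$

so that $h=-\mathcal S'$, with

$$\mathcal S(\eta)=\begin{cases}\exp(-\gamma\eta^\beta),\quad\gamma=\kappa\,\sigma^{1/K}/\beta&\text{(rough, non-compact)}\\ \exp(-\gamma\eta^\beta),\quad\gamma=K(2\pi\sigma^2)^{d/2}/\beta&\text{(marginal)}\\ \big\langle\exp(-\omega_{d-1}\mathcal L\,\eta^{H})\big\rangle&\text{(smooth).}\end{cases}\tag{6}$$

Here $\mathcal L=\int_0^1|\dot X|\,dt$ is the path length. The number $\kappa\in(0,\infty)$ depends only on $K$ and $d$. It is the long-time mean volume swept per unit time by a unit ball carried by a standard FBM of index $K$. The starting point enters only through

$$\Pi=\begin{cases}1-P(a/r)&(\psi>0)\\ \rho^{\,\mu},\quad \mu=\dfrac KH\Big(\dfrac{\sigma^2}{v}\Big)^{d/2}&(\psi=0).\end{cases}\tag{7}$$

All moments of order $m>0$ converge as well:

$$\frac{\langle T^m\rangle}{T_{\rm typ}^m}\longrightarrow\Pi\;\Gamma\Big(1+\frac m\beta\Big)\times\begin{cases}\gamma^{-m/\beta}&(K<1)\\ \big\langle(\omega_{d-1}\mathcal L)^{-m/H}\big\rangle&(K=1).\end{cases}\tag{8}$$

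Finally, for $\psi>0$ we prove that $P(u)\simeq C_\psi u^\psi$ as $u\to0$, with $0<C_\psi<\infty$. For rough processes,

$$C_\psi=\frac{\kappa\,\sigma^{1/K}\,\Gamma(\psi/2)}{2H\,\pi^{d/2}\,(2v)^{1/(2K)}}.\tag{9}$$

We now outline the proof, which is given in full in the SM, starting with the non-compact case. We cut the trajectory into a fixed number of long pieces separated by short gaps. The Gaussian measure allows each piece to be translated rigidly while the others stay in place. At times of order $T_{\rm typ}$, these translations fluctuate over distances much larger than $R$. Given the shapes of the pieces, their positions in the box therefore become independent and uniform, however long the memory of the process. This leads to

$$\mathbb P(T>t)\simeq\Pi\,\big\langle e^{-|W(t)|/V}\big\rangle,\tag{10}$$

where $|W(t)|$ is the volume swept in free space by a ball of radius $a$ attached to the walker. The average in Eq. (10) is the classical survival probability among randomly placed traps [14], and the picture is that of Poisson clumping [15]. For rough paths, the swept volume is self-averaging, as it is for Brownian motion [16]. For smooth paths it is the volume of a tube, whose length remains random.

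We next turn to the marginal case. Here we divide the mean time spent in the target by the mean time spent there after a first hit. The latter depends on the entire past, but it is a sum of contributions from about $\ln(R/a)$ scales. Such sums also underlie the occupation-time laws of marginal FBM [17]. Gaussian concentration shows that the sum is deterministic to leading order, even when the past is selected by a first-passage event. This yields a closed equation for the survival probability. The factor $\rho^\mu$ builds up before the walker feels the boundary, and the Weibull factor afterwards.

Several comments are in order.

(i) For rough processes the scaling function is universal: up to a unit of time, it depends only on $\alpha d_w$. When $\Pi=1$, the ratio $\langle T^2\rangle/\langle T\rangle^2$ tends to $\Gamma(1+2/\beta)/\Gamma(1+1/\beta)^2$, which gives a parameter-free measure of aging. For $\alpha=0$ the law is exponential despite the long-range memory. For scaled Brownian motion, the Weibull form already follows from the Markovian result by a change of clock. No such reduction exists in general.

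(ii) For smooth processes $\mathcal S$ is never a Weibull law. Indeed, its behavior at small $\eta$ would force it to equal $\exp(-\omega_{d-1}\langle\mathcal L\rangle\eta^H)$. Jensen's inequality excludes this, since $\mathcal L\ge|X(1)|$ is not constant. Instead, $\mathcal S$ is a Laplace transform that determines the whole law of $\mathcal L$.

(iii) On the line $\psi=0$, Ref. [5] finds the factor $\rho$, associated with a $1/\ln t$ decay of the free survival probability. Equation (7) shows that this holds only when $\mu=1$, as it does for FBM and its power-law changes of clock. In general $\mu$ involves the amplitude ratio $\sigma^2/v$, so it is not fixed by $d$, $d_w$ and $\alpha$.

(iv) The scaling (4) and the transience exponent $\psi$ proposed in Ref. [5] are now proved for the class (1). Over bounded time windows, Gaussian hitting probabilities were previously known up to multiplicative constants [18]. Equation (9) gives the asymptotic constant for the whole trajectory.

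Two examples illustrate these results. For the three-dimensional random acceleration process, started at rest and driven by white noise of unit strength,

$$\frac{\langle T\rangle}{(V/a^2)^{2/3}}\longrightarrow\Big(\frac6{\pi^2}\Big)^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)}\,[1-P(a/r)]\approx0.428\,[1-P(a/r)].\tag{11}$$

Its scaling function has a simple exponential tail, whereas a rough process with the same $\beta$ has the tail $\exp(-\gamma\eta^{3/2})$. For three-dimensional FBM with $H=1/3$,

$$\langle T\rangle\simeq\frac{3V}{(2\pi\sigma^2)^{3/2}}\Big(\ln\frac ra\Big)^{\mu}\Big(\ln\frac Ra\Big)^{1-\mu},\tag{12}$$

with $\mu=1$ for an equilibrated initial state and $\mu=\sqrt2$ for a quenched one.

These results do not cover compact processes, non-Gaussian processes, other domain shapes or reflection rules, or the marginal case at fixed $r/a$. The constant $\kappa$ is defined by a limit, which we can evaluate in closed form only for $K=1/2$, where $\kappa=d(d-2)\omega_d/2$ [16].

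---

# Supplemental Material

## I. Detailed derivation of the FPT distribution [Eqs. (5)–(9) of the main text]

### A. Notation and Gaussian estimates

*Rescaling by $t_0$* means replacing $X(t)$ by $t_0^{-H}X(t_0t)$. This preserves the law of $X$ and turns $(a,R,x_0)$ into $(\varepsilon,L,z)=(a,R,x_0)/t_0^H$. A *hit* at time $t$ is the event $z+X(t)\in L\mathbb Z^d+B_\varepsilon$, and $L=\infty$ stands for free space. We take $\varepsilon\le1$ and set $\tau_0=\varepsilon^{1/K}$. The history of $X$ up to time $t$ is denoted $\mathcal F_t$.

Unless stated otherwise, times lie in a fixed compact subinterval of $(0,\infty)$. Positive constants $c,C$ may depend on this interval and on the process, but not on $\varepsilon$, $L$ or $z$.

We use three standard facts.

- **(G1)** Each $X_i$ can be expanded in any orthonormal basis of its Cameron–Martin space, with independent standard normal coefficients [19]. This space consists of the functions $t^Hu(\ln t)$ with $\int|\hat u|^2/f<\infty$. By Eq. (1), it contains $C_c^\infty(0,\infty)$.
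- **(G2)** If a function $F$ of these coefficients is $C$-Lipschitz under $\ell^2$ perturbations, then $\mathbb P(|F-\langle F\rangle|>x)\le2e^{-x^2/2C^2}$ [19].
- **(G3)** $U$ is mixing, because its covariance tends to zero [20]. Since $\int\ln f/(1+\omega^2)\,d\omega>-\infty$, the conditional mean of $U(u)$ given $\{U(u'),u'\le0\}$ tends to zero in $L^2$ as $u\to\infty$ [21].

*Increments.* The increment $X_1(t+\tau)-X_1(t)$ has spectral amplitude $(t+\tau)^{H+i\omega}-t^{H+i\omega}$, and

$$|(t+\tau)^{H+i\omega}-t^{H+i\omega}|\le C\min[1,(1+|\omega|)\tau].\tag{S1}$$

Dominated convergence, after the substitution $\omega\to\omega/\tau$ if $K<1$, gives Eq. (2) with

$$\sigma^2=\begin{cases}2f_\infty\int(1-\cos\omega)|\omega|^{-1-2K}d\omega&(K<1)\\ \int(H^2+\omega^2)f\,d\omega&(K=1).\end{cases}$$

Since $f>0$, the variance of the increment lies between $c\tau^{2K}$ and $C\tau^{2K}$. If $K=1$, the paths are $C^1$ on $(0,\infty)$.

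Define $Y^t(u)=[X(t+u\tau_0)-X(t)]/\varepsilon$. If $K<1$, the same substitution gives

$$\langle Y_1^t(u)Y_1^{t'}(u')\rangle=\int(t/t')^{i\omega/\tau_0}F_\varepsilon(\omega)\,d\omega,$$

where $F_\varepsilon$ converges in $L^1$ to $f_\infty(tt')^H(e^{i\omega u/t}-1)(e^{-i\omega u'/t'}-1)|\omega|^{-1-2K}$. The variance bound gives tightness. Hence, in law and uniformly on bounded intervals,

$$Y^t\longrightarrow\sigma t^{H-K}B^{(K)},\tag{S2}$$

where $B^{(K)}$ is a standard $d$-dimensional FBM of index $K$. By the Riemann–Lebesgue lemma, the limits at $t\ne t'$ are independent. Both statements also hold along convergent sequences of times.

*Conditional variances.* The kernel $\mathcal K(u)=u^{\nu-1/2}e^{-u}\mathbf 1_{u>0}$ satisfies $|\hat{\mathcal K}|^2\propto(1+\omega^2)^{-\nu-1/2}\le Cf$. We can therefore write

$$U_i(u)=c\int_{-\infty}^u\mathcal K(u-u')\,dB_i(u')+Z_i(u),$$

with white noises $dB_i$ independent of the Gaussian processes $Z_i$. Let $\mathcal G_t\supset\mathcal F_t$ be generated by $Z$ and by the noises up to $\ln t$. Integrating $\mathcal K^2$ gives

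$${\rm Var}[X_1(t+\tau)|\mathcal F_t]\ge{\rm Var}[X_1(t+\tau)|\mathcal G_t]\ge c\tau^{2\nu}.\tag{S3}$$

We also have

$${\rm Var}[X_1(t')|X_1(t),\mathcal G_1]\ge c(t'-t)^{2K}\qquad(e\le t<t'\le e^2).\tag{S4}$$

For $K<1$, this follows from (S3). For $K=1$, the process $\tilde U(u)=\int_0^u\mathcal K(u-u')dB_1(u')$ is differentiable in mean square. The covariance determinant of $\tilde U(u)$ and $[\tilde U(u')-\tilde U(u)]/(u'-u)$ thus extends continuously to $[1,2]^2$. It is positive off the diagonal because the two kernels have different supports, and on the diagonal because $\mathcal K'/\mathcal K$ is not constant. It is therefore bounded below, which gives (S4).

*Lattice sums.* Let $\varphi_s$ be the centered Gaussian density with variance $s^2$ per coordinate, and let $\Phi_s(x)=\sum_{k\in\mathbb Z^d}\varphi_s(x+Lk)$. Then

$$\Phi_s\le C(s^{-d}+L^{-d}),\qquad\Phi_s(x)-\varphi_s(x)\le CL^{-d}\quad(|x|\le L/2),\tag{S5}$$

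$$|\nabla\Phi_s|\le Cs^{-d-1},\qquad L^d\Phi_s\to1\ \text{ uniformly as }L/s\to0.\tag{S6}$$

For (S5), each term with $|x+Lk|\ge L/2$ is at most $C$ times the average of $\varphi_{(1+\sqrt d)s}$ over the corresponding lattice cell. For (S6), use $|\nabla\varphi_s|\le Cs^{-1}\varphi_{2s}$ when $s\le L$, and Poisson summation when $s\ge L$.

*A counting estimate.* Call a random variable $\zeta\ge1$ *tame* if its mean, and its Lipschitz constant in the sense of (G2), are at most $C$.

**Lemma 1.** *Let $\zeta$ be tame. Let $\Delta$ be $X(t)$ or $X(t)-X(t')$, with variance $s^2$ per coordinate. For small enough $c$,*

$$\big\langle e^{c\zeta^2}\,\#\{k:|z+\Delta+Lk|\le\varepsilon\zeta\}\big\rangle\le C\varepsilon^d(s^{-d}+L^{-d}),$$

$$\big\langle e^{c\zeta^2}\,\#\{k\ne0:|\Delta+Lk|\le\varepsilon\zeta\}\big\rangle\le C\varepsilon^dL^{-d}.$$

*Proof.* If $s=0$, only the second bound has content, and the count is at most $C(\varepsilon\zeta/L)^d$, so (G2) applies. Otherwise, choose the basis in (G1) so that $\xi=\Delta/s$ consists of $d$ of the coefficients. Let $\zeta_0$ be the value of $\zeta$ at $\xi=0$. It is tame, independent of $\xi$, and satisfies $\zeta\le\zeta_0+C|\xi|$.

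On the event $n\le\zeta<n+1$ we have

$$e^{c\zeta^2}\le e^{-cn^2}e^{4c\zeta_0^2}e^{4cC^2|\xi|^2}.$$

For small $c$, the second factor has bounded mean by (G2), and $e^{4cC^2|\xi|^2}\varphi_1(\xi)\le C\varphi_2(\xi)$. Hence, for any $y$,

$$\big\langle e^{c\zeta^2}\mathbf 1_{|\Delta+y|\le\varepsilon\zeta}\big\rangle\le C\sum_{n\ge1}e^{-cn^2}\int_{|x|\le(n+1)\varepsilon}\varphi_{2s}(x-y)\,dx.$$

Summing over $y=z+Lk$ and using (S5) gives the first bound. For the second, sum over $y=Lk$ with $k\neq0$. If $(n+1)\varepsilon\le L/2$, use the second part of (S5). Otherwise, each point lies in at most $C(n\varepsilon/L)^d$ of the translated balls. ∎

Given an interval $I$, cover it with a grid $t_i$ of step $\tau_0$, and set $J_i=[t_{i-1},t_i]$. The variables

$$\zeta_i=1+\varepsilon^{-1}\max_{t,t'\in J_i}|X(t)-X(t')|$$

are tame, by the variance bound on increments and the Kolmogorov continuity estimate. A hit during $J_i$ implies $|z+X(t_i)+Lk|\le\varepsilon\zeta_i$ for some $k$. Lemma 1 therefore gives

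$$\mathbb P(\text{hit during }I)\le C(|I|+\tau_0)\,\varepsilon^\psi(1+L^{-d}).\tag{S7}$$

### B. The swept volume in the non-compact case

Let $W(I)=X(I)+B_\varepsilon$. Write $|W(I)|$ for its volume, and $|W(I)|_L$ for the volume of its image in the torus $\mathbb R^d/L\mathbb Z^d$. Define

$$\Lambda(I)=\begin{cases}\kappa\,\sigma^{1/K}\int_It^{\beta-1}dt&(K<1)\\ \omega_{d-1}\int_I|\dot X|\,dt&(K=1).\end{cases}$$

Let $\mathcal W(t)$ be the mean volume swept up to time $t$ by a unit ball carried by $B^{(K)}$. Stationarity of the increments makes $\mathcal W$ subadditive, so $\kappa=\lim_{t\to\infty}\mathcal W(t)/t$ exists and is finite.

**Lemma 2.** *Let $\psi>0$. Then $\varepsilon^{-\psi}|W(I)|\to\Lambda(I)$ in $L^1$ as $\varepsilon\to0$, and $\kappa>0$ when $K<1$. Moreover,*

$$0\le\big\langle|W(I)|-|W(I)|_L\big\rangle\le C(|I|+\tau_0)^2\varepsilon^{2\psi}L^{-d}.\tag{S8}$$

*Proof.* The set $W(J_i)$ lies in the ball of radius $\varepsilon\zeta_i$ around $X(t_i)$. Lemma 1, with $\zeta=\zeta_i+\zeta_j$ and $\Delta=X(t_i)-X(t_j)$, gives

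$$\langle|W(J_i)\cap W(J_j)|\rangle\le C\varepsilon^d|i-j|^{-Kd}\qquad(i\ne j),\tag{S9}$$

$$\sum_{k\ne0}\langle|W(J_i)\cap(W(J_j)+Lk)|\rangle\le C\varepsilon^{2d}L^{-d}.$$

Since $|W|-|W|_L\le\sum_{k\ne0}|W\cap(W+Lk)|$, summing the last bound over $i$ and $j$ proves (S8).

For the convergence we follow the double-sum method of extreme-value theory [22]. Group the $J_i$ into cells of $M$ consecutive intervals. Among the pairs with $|i-j|=n$, at most $C\tau_0^{-1}\min(1,n/M)$ belong to different cells. By (S9), the sum of the cell volumes differs from $|W(I)|$ in $L^1$ by at most

$$C\varepsilon^\psi\sum_{n\ge1}n^{-Kd}\min(1,n/M)+CM\varepsilon^d,\tag{S10}$$

where the last term accounts for an incomplete final cell. Because $Kd>1$, the series tends to zero as $M\to\infty$.

Let $F_M(Y)$ be the volume swept by a unit ball along a path $Y$ during $[0,M]$. This functional is continuous in the uniform norm and is bounded by $\omega_d(1+\max|Y|)^d$. Up to the final cell, $\varepsilon^{-\psi}$ times the sum of the cell volumes equals

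$$\frac1M\int_IF_M(Y^{[t]})\,dt,\tag{S11}$$

where $[t]$ is the left end of the cell containing $t$. The integrand has bounded moments of all orders.

If $K<1$, (S2) shows that the mean of the integrand tends to $\mathcal W(M\sigma^{1/K}t^{\beta-1})$, and that its covariance at distinct times tends to zero. Thus (S11) converges in $L^2$ to $M^{-1}\int_I\mathcal W(M\sigma^{1/K}t^{\beta-1})\,dt$.

If $K=1$, then $Y^{[t]}(u)\to u\dot X(t)$, so (S11) converges in $L^1$ to $\int_I(\omega_{d-1}|\dot X|+\omega_d/M)\,dt$.

In both cases, letting $M\to\infty$ and using (S10) gives the limit $\Lambda(I)$.

Finally, consider only the balls of radius $\varepsilon$ centered at every $M$-th point $X(t_i)$. Their total volume is asymptotic to $\omega_d|I|\varepsilon^\psi/M$. By (S9), their mean pairwise overlap is at most $C\varepsilon^\psi M^{-1-Kd}$. Taking $M$ large shows that $\kappa>0$. ∎

### C. The FPT distribution in the non-compact case

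*Late times.* Rescale by $T_{\rm typ}$. Then $L=(a/R)^{K\psi}\to0$ and $\varepsilon^\psi=L^d$. Fix $0<\delta<\eta$. We claim that, uniformly over events $E\in\mathcal F_\delta$,

$$\mathbb P(E,\ \text{no hit during }[\delta,\eta])=\big\langle\mathbf 1_E\,e^{-\Lambda([\delta,\eta])}\big\rangle+o(1).\tag{S12}$$

Choose disjoint compact intervals $I_1,\dots,I_N\subset(\delta,\eta)$. Choose smooth compactly supported functions $\chi_j$ equal to 1 on $I_j$, and equal to 0 on the other intervals and on $[0,\delta]$. Apply (G1) with a basis whose first $N$ elements span the $\chi_j$. This gives

$$X=X'+\sum_{j=1}^N\xi_j\chi_j,$$

where $(\xi_1,\dots,\xi_N)$ is a non-degenerate Gaussian vector in $\mathbb R^{Nd}$, independent of $X'$. Its law does not depend on $R$.

Both $E$ and the numbers $w_j=|W(I_j)|_L/L^d$ are functions of $X'$ alone. Given $X'$, a hit occurs during $I_j$ exactly when $\xi_j$ modulo $L$ falls in a fixed subset of the torus of relative volume $w_j$. By Poisson summation, the joint density of the $\xi_j$ modulo $L$, relative to the uniform law, tends uniformly to 1 as $L\to0$. Therefore

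$$\mathbb P\Big(E,\ \text{no hit during }\bigcup_jI_j\Big)=\Big\langle\mathbf 1_E\prod_j(1-w_j)\Big\rangle+o(1).$$

Lemma 2 gives $\langle|w_j-\Lambda(I_j)|\rangle\le C|I_j|^2+o(1)$. Also $\langle\Lambda(I_j)^2\rangle\le C|I_j|^2$. All factors lie in $[0,1]$, so replacing each $1-w_j$ by $e^{-\Lambda(I_j)}$ costs at most $C\sum_j|I_j|^2+o(1)$.

Let $\ell_0$ be the total length of the gaps $[\delta,\eta]\setminus\bigcup_jI_j$. By (S7), the gaps contain a hit with probability at most $C\ell_0+o(1)$. Their mean contribution to $\Lambda$ is at most $C\ell_0$. These constants depend only on $[\delta,\eta]$ and on the process. Letting $R/a\to\infty$, and then $\max_j|I_j|\to0$ and $\ell_0\to0$, proves (S12).

*Earlier times.* Return to the original variables, in units where $a=1$. Applying (S7) after rescaling by $t\ge1$ gives

$$\mathbb P(\text{hit during }[t,2t])\le C\big[t^{-H\psi}+(t/T_{\rm typ})^\beta\big].$$

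Summing over dyadic intervals, a hit occurs during $[t_*,\delta T_{\rm typ}]$ with probability at most $C(t_*^{-H\psi}+\delta^\beta)$, where $C$ is independent of $t_*\ge1$ and of $\delta$.

Fix $t_*$, and let $E_*$ be the event of survival up to $t_*$ in free space. The other images of the target are at distance at least $R/2-1$ from $x_0$. Hence $E_*$ differs from survival in the box by an event of vanishing probability. Equation (S12) now gives

$$\mathbb P(T>\eta T_{\rm typ})=\big\langle\mathbf 1_{E_*}e^{-\Lambda([\delta,\eta])}\big\rangle+O(t_*^{-H\psi}+\delta^\beta)+o(1),$$

where $\Lambda$ is evaluated on the path rescaled by $T_{\rm typ}$.

This rescaling shifts $U$ by $\ln T_{\rm typ}$. If $x_0$ is fixed, the average therefore factorizes in the limit, by mixing (G3). If $r\to\infty$, it factorizes because $\mathbb P(E_*)\to1$. Letting $t_*\to\infty$ and $\delta\to0$ gives the limit

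$$[1-P(a/r)]\,\big\langle e^{-\Lambda((0,\eta])}\big\rangle.$$

For $K<1$, $\Lambda((0,\eta])=\gamma\eta^\beta$. For $K=1$, it has the law of $\omega_{d-1}\mathcal L\eta^H$. This proves Eqs. (5)–(7) for $\psi>0$.

### D. The FPT distribution in the marginal case

Here $K=1/d<1$, $\beta=Hd$ and $\tau_0=\varepsilon^d$. Set

$$g=\ln(1/\varepsilon),\qquad q=\frac{1+L^{-d}}g,\qquad b(t)=K(2\pi\sigma^2)^{d/2}t^{\beta-1},$$

and introduce the normalized occupation time

$$\ell(u,u')=\frac1{g\,\omega_d\varepsilon^d}\int_u^{u'}b(t)\,\mathbf 1_{\text{hit at }t}\,dt.$$

By (S5), $\langle\ell(u,u')\rangle\le Cq(u'-u)$.

**Lemma 3.** *Fix $0<u_1<u_2$, and let $A$ be the event of a hit during $[u_1,u_2]$. Let $\varepsilon\to0$ with $q$ bounded. Uniformly in $z$, in $L$ and in $E\in\mathcal F_{u_1}$,*

$$\langle\mathbf 1_E\,\ell(u_1,u_2)\rangle=[1+\vartheta+o(1)]\,\mathbb P(E\cap A)+o(q),\tag{S13}$$

*where $0\le\vartheta\le Cq(u_2-u_1)$. In particular, $\mathbb P(A)\le Cq(u_2-u_1)+o(q)$.*

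*Proof.* Put $u_3=u_2+1/g$. Since $\ell(u_1,u_2)$ vanishes outside $A$ and $\langle\ell(u_2,u_3)\rangle=o(q)$,

$$\langle\mathbf 1_E\,\ell(u_1,u_2)\rangle=\sum_i\langle\mathbf 1_{E\cap A_i}\,\ell(u_1,u_3)\rangle+o(q).\tag{S14}$$

Here $A_i\in\mathcal F_{t_i}$ is the event that the first hit of the window $[u_1,u_2]$ occurs in the $i$-th grid interval.

*Step 1: occupation after a hit.* Given $\mathcal F_{t_i}$, the increment $X(t_i+\tau)-X(t_i)$ is Gaussian. Denote its mean by $m(\tau)$ and its deterministic variance per coordinate by $s(\tau)^2$. By (S3), $s(\tau)\ge c\tau^K$. Define

$$Q_i=\int_{\tau_0}^{u_3-t_i}b(t_i+\tau)\,\Phi_{s(\tau)}(m(\tau))\,d\tau.$$

On $A_i$, the point $z+X(t_i)$ is within $\varepsilon\zeta_i$ of the lattice. By (S6), the conditional density at time $t_i+\tau$, averaged over the target, differs from $\Phi_{s(\tau)}(m(\tau))$ by at most $C\varepsilon\zeta_i\tau^{-1-K}$. The integral of this error over $\tau\ge\tau_0$ is $O(\zeta_i)$. Times before $t_i+\tau_0$ contribute at most $C/g$ to $\ell$. Hence, on $A_i$,

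$$\langle\ell(u_1,u_3)\,|\,\mathcal F_{t_i}\rangle=[Q_i+O(\zeta_i)]/g.\tag{S15}$$

*Step 2: the mean of $Q_i$.* Averaging over $m(\tau)$ gives $\langle\Phi_{s(\tau)}(m(\tau))\rangle=\Phi_{\bar s(\tau)}(0)$, where $\bar s(\tau)^2$ is the unconditional variance of the increment. By Eq. (2), $b(t_i+\tau)\varphi_{\bar s(\tau)}(0)\simeq K/\tau$ as $\tau\to0$, uniformly in $i$. Moreover $K\ln(1/\tau_0)=g$ and $u_3-t_i\ge1/(2g)$. The other lattice points add a nonnegative term, bounded by (S5). Thus

$$\langle Q_i\rangle=g\,[1+\vartheta_i+o(1)],\qquad0\le\vartheta_i\le Cq(u_2-u_1).\tag{S16}$$

*Step 3: concentration of $Q_i$.* Fix $0<\delta<\min(K,1-K)$, and let $\tau\le\tau'$. In (S1), use $\min(1,x)\le x^{K+\delta}$ for the shorter increment. The covariance of the increments over $\tau$ and $\tau'$ is then bounded in modulus by

$$C\int_0^\infty(\omega\tau)^{K+\delta}\min(1,\omega\tau')\,\omega^{-1-2K}d\omega=C(\tau\tau')^K(\tau/\tau')^\delta.$$

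The increments divided by $\tau^K$ thus have a covariance bounded by $Ce^{-\delta|\ln(\tau/\tau')|}$. This kernel defines a bounded operator on $L^2(d\tau/\tau)$.

Conditioning on $\mathcal F_{t_i}$ is an orthogonal projection, so it cannot increase this operator norm. Consequently, a unit $\ell^2$ perturbation of the coefficients in (G1) changes $m(\tau)$ by a function $n(\tau)$ with

$$\int|n(\tau)|^2\tau^{-2K}\frac{d\tau}\tau\le C.$$

By (S6) and the Cauchy–Schwarz inequality, it changes $Q_i$ by at most

$$C\int_{\tau_0}^{u_3-t_i}|n(\tau)|\,\tau^{-K}\frac{d\tau}\tau\le C\sqrt g.$$

By (G2), the variable $\tilde\zeta_i=\zeta_i+|Q_i-\langle Q_i\rangle|/\sqrt g$ is therefore tame.

*Step 4: summation.* By (S15) and (S16), the conditional mean of $\ell(u_1,u_3)$ on $A_i$ is

$$1+\vartheta_i+o(1)+O(\tilde\zeta_i/\sqrt g).$$

Where $\tilde\zeta_i\le g^{1/4}$, the last term is $o(1)$. For the remaining part, Lemma 1 gives

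$$\sum_i\big\langle\tilde\zeta_i\,\mathbf 1_{A_i}\mathbf 1_{\tilde\zeta_i>g^{1/4}}\big\rangle\le C\tau_0^{-1}\varepsilon^d(1+L^{-d})e^{-c\sqrt g}=Cqg\,e^{-c\sqrt g}=o(q).$$

Inserting this in (S14) proves (S13), with $\vartheta$ a weighted average of the $\vartheta_i$. ∎

We now set $\lambda=\ln(R/a)$ and follow the survival probability through three ranges of times. Note that $T_{\rm typ}^H=R\lambda^K$.

*Negligible times.* A hit with $t^H\le r/\lambda$ requires a displacement of at least $r-a$. Its probability tends to zero by self-similarity.

For $t^H\ge r/\lambda$ and $t\le T_{\rm typ}$, rescaling by $t$ gives $g\ge\rho\lambda/2$ and a bounded $q$. Lemma 3 then yields

$$\mathbb P(\text{hit during }[t,et])\le C\big[1/\lambda+(t/T_{\rm typ})^\beta\big].$$

Consider the times with $t^H\ge r/\lambda$ and $t\le\delta T_{\rm typ}$ that lie outside the range $\lambda r\le t^H\le R/\lambda$. They are covered by $O(\ln\lambda)$ such intervals. Their total contribution is $O(\delta^\beta)+o(1)$.

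*The range $\lambda r\le t^H\le R/\lambda$.* If this range is empty, then $\rho=1$ and there is nothing to prove. Otherwise, fix a large $D$ and divide the range at the times $T_j=(\lambda r)^{1/H}e^{jD}$. An incomplete last interval contributes $O(D/\lambda)$. Put $g_j=\ln(T_j^H/a)$, so that $g_{j+1}-g_j=HD$. Let $E=\{T>T_j\}$ and $S_j=\mathbb P(E)$.

Rescale by $T_j$. Uniformly in $j$, we have $\varepsilon\to0$, $z\to0$, $L\to\infty$ and $q\simeq1/g_j$. By Lemma 3, a hit during $[1,e^{\sqrt D}]$ has probability at most $C\sqrt D/g_j$, with $C$ independent of $D$.

For $t\in[e^{\sqrt D},e^D]$, let $m$ and $s^2$ be the mean and variance of $X(t)$ given $\mathcal F_1$. The conditional density averaged over the target converges boundedly to $\varphi_s(m)$. By (G3), $t^{Hd}\varphi_s(m)\to(2\pi v)^{-d/2}$ in $L^1$ as $t\to\infty$. In addition,

$$b(t)\,t^{-Hd}(2\pi v)^{-d/2}=\frac Kt\Big(\frac{\sigma^2}v\Big)^{d/2}=\frac{H\mu}t.$$

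Conditioning the left side of (S13) on $\mathcal F_1$, with the window $[e^{\sqrt D},e^D]$, we obtain

$$S_{j+1}-S_j=-(\mu S_j+e_j)\,\frac{g_{j+1}-g_j}{g_j}.$$

Here $\max_j|e_j|\to0$ when first $R/a\to\infty$ and then $D\to\infty$.

The $g_j$ run from $\rho\lambda[1+o(1)]$ to $\lambda[1+o(1)]$, so the sum of the steps $(g_{j+1}-g_j)/g_j$ tends to $\ln(1/\rho)$. Since $S_0\to1$, the recursion shows that the survival probability at the end of the range tends to $\rho^\mu$. Therefore

$$\mathbb P(T>\delta T_{\rm typ})=\rho^\mu+O(\delta^\beta)+o(1).\tag{S17}$$

*Times of order $T_{\rm typ}$.* Rescale by $T_{\rm typ}$, so that $L^{-d}=\lambda$ and $q\to1$. Divide $[\delta,\eta]$ at points $u_j$ with a small spacing $D$. Let $E$ now be survival up to $u_j$, and $S_j$ its probability.

A hit during $[u_j,u_j+D^2]$ has probability $O(D^2)+o(1)$. On $[u_j+D^2,u_{j+1}]$, the conditional density given $\mathcal F_{u_j}$ equals $L^{-d}[1+o(1)]$, by (S3) and (S6). In Lemma 3, both $\vartheta$ and $\mathbb P(A)$ are $O(D)+o(1)$. Hence

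$$S_{j+1}=S_j\Big(1-\int_{u_j}^{u_{j+1}}b\,dt\Big)+O(D^2)+o(1).$$

Letting $R/a\to\infty$ and then $D\to0$ multiplies (S17) by $\exp(-\int_\delta^\eta b\,dt)$. Since $\int_0^\eta b\,dt=\gamma\eta^\beta$, the limit $\delta\to0$ proves Eqs. (5)–(7) for $\psi=0$.

### E. Convergence of the moments of the FPT

It suffices to bound the tail of $T/T_{\rm typ}$ uniformly in $R/a$. Rescale by $e^nT_{\rm typ}$, with $n\ge0$. Then $L\to0$ as $R/a\to\infty$, uniformly in $n$. Condition on $\mathcal G_1$, and set

$$\mathcal N=\frac{L^d}{\omega_d\varepsilon^d}\int_e^{e^2}\mathbf 1_{\text{hit at }t}\,dt.$$

The estimates below are uniform in the conditioning. By (S3) and (S6), the conditional mean of $\mathcal N$ is $e^2-e+o(1)$.

For the second moment, consider the probability of a hit at $t'>t$ given $X(t)$ and $\mathcal G_1$, multiplied by $L^d/(\omega_d\varepsilon^d)$. By (S4)–(S6), this quantity equals $1+o(1)$ if $t'-t\ge\delta$. In all cases it is at most

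$$C\big[1+L^d\min(\varepsilon^{-d},(t'-t)^{-Kd})\big].$$

It follows that

$${\rm Var}(\mathcal N|\mathcal G_1)\le o(1)+C\delta+CL^d\int_0^1\min(\varepsilon^{-d},\tau^{-Kd})\,d\tau.$$

The integral is at most $C\varepsilon^{-\psi}$ if $\psi>0$, and at most $C[1+\ln(1/\varepsilon)]$ if $\psi=0$. By Eq. (4), the last term is at most $C(1+n)e^{-\beta n}$ in both cases.

Fix $p>0$. By Chebyshev's inequality, there is $n_0$ such that $\mathbb P(\mathcal N=0|\mathcal G_1)\le p$ for all $n\ge n_0$ and all large $R/a$. Conditioning successively at $n=n_0,n_0+2,\dots$ gives

$$\mathbb P(T>e^{n_0+2j}T_{\rm typ})\le p^j.$$

Since $p$ is arbitrary, every power of $T/T_{\rm typ}$ is uniformly integrable. Equation (8) then follows by integrating Eq. (5) against $m\eta^{m-1}d\eta$.

### F. The transience exponent and its prefactor: derivation of Eq. (9)

Let $\psi>0$ and $\mathcal A=\{x:1\le|x|\le1+\delta\}$. By isotropy and self-similarity,

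$$\int_{\mathcal A}P(\varepsilon/|x|)\,dx=\big\langle|W([0,\infty))\cap\mathcal A|\big\rangle.\tag{S18}$$

Take a compact interval $I\subset(0,\infty)$ and split it into short subintervals. Since $\Lambda$ is additive, Lemma 2 shows that the overlaps between their swept regions are $o(\varepsilon^\psi)$ in $L^1$. The path is continuous, and almost surely it spends zero time on $\partial\mathcal A$. Refining the partition therefore gives

$$\varepsilon^{-\psi}|W(I)\cap\mathcal A|\to\int_I\mathbf 1_{\mathcal A}(X(t))\,\Lambda(dt)$$

in probability. The convergence also holds in $L^1$, because the left side is bounded by $\varepsilon^{-\psi}|W(I)|$, which converges in $L^1$.

The remaining times are negligible. By (S7) with $L=\infty$, summed over dyadic intervals, times $t\ge t_*$ contribute at most $C\varepsilon^\psi t_*^{-H\psi}$ to (S18). At short times, $\langle|W([t,2t])|\rangle\le C\varepsilon^\psi t^\beta$ whenever $t^H\ge\varepsilon$, by covering with the balls of radius $\varepsilon\zeta_i$ and rescaling. Times $t\le t_*$ thus contribute at most $C(\varepsilon^\psi t_*^\beta+\varepsilon^d)$. We conclude that

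$$\varepsilon^{-\psi}\int_{\mathcal A}P(\varepsilon/|x|)\,dx\longrightarrow\Big\langle\int_0^\infty\mathbf 1_{\mathcal A}(X(t))\,\Lambda(dt)\Big\rangle=C_\psi\int_{\mathcal A}|x|^{-\psi}dx.$$

The last equality follows from isotropy and scaling. With $\mathbf e$ a unit vector, the constant is

$$C_\psi=\int_0^\infty\varphi_{\sqrt v\,t^H}(\mathbf e)\,dt\times\begin{cases}\kappa\,\sigma^{1/K}t^{\beta-1}&(K<1)\\ \omega_{d-1}\big\langle|\dot X(t)|\;\big|\;X(t)=\mathbf e\big\rangle&(K=1),\end{cases}$$

where the last factor is part of the integrand.

Since $P$ is nondecreasing, the left side of (S18) lies between $|\mathcal A|P(\varepsilon/(1+\delta))$ and $|\mathcal A|P(\varepsilon)$. Letting $\delta\to0$ gives $P(\varepsilon)\simeq C_\psi\varepsilon^\psi$. For $K<1$, the substitution $y=1/(2vt^{2H})$ yields Eq. (9). For three-dimensional Brownian motion, $\kappa=2\pi$ and Eq. (9) gives $C_\psi=1$, in agreement with the exact formula $P=a/r$.

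## II. Explicit results for specific stochastic processes

### A. Fractional Brownian motion with quenched or equilibrated initial conditions

Initially quenched FBM has covariance $(t+t')^{2H}-|t-t'|^{2H}$, with $0<H<1$ [13]. It is proportional to $\int_0^\infty\sin(kt)\,k^{-H-1/2}dB(k)$. Equilibrated FBM is obtained by adding an independent term with $\cos(kt)-1$ in place of $\sin(kt)$. The Mellin transforms of these two kernels give

$$f_{\rm quenched}\propto|\Gamma(-H+i\omega)|^2\Big[\sin^2\frac{\pi H}2+\sinh^2\frac{\pi\omega}2\Big],$$

$$f_{\rm equilibrated}\propto|\Gamma(-H+i\omega)|^2\cosh\pi\omega.$$

By Stirling's formula, both satisfy Eq. (1) with $\nu=H$. Thus $K=H$ and $\beta=1$.

For $Hd>1$, the function $\mathcal S$ is exponential and

$$\frac{a^{d-1/H}\langle T\rangle}V\longrightarrow\frac{1-P(a/r)}{\kappa\,\sigma^{1/H}}.$$

At given $\sigma$, the initial state enters only through $P$.

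For $Hd=1$, the equilibrated process has $v=\sigma^2$, so $\mu=1$. The quenched process has $v=2^{2H}$ and $\sigma^2=2$, so

$$\mu=2^{d/2-1}.$$

This equals 1 for $d=2$, where the process is Brownian, and $\sqrt2$ for $d=3$. Equation (12) then follows from Eq. (8).

### B. The random acceleration process and its generalizations

Let $X_i(t)=\int_0^t(t-t')^{\nu-1/2}dB_i(t')$, so that $H=\nu$. The process $U_i$ is a moving average with kernel $e^{-u/2}(1-e^{-u})^{\nu-1/2}$, and

$$f\propto\left|\frac{\Gamma(\frac12+i\omega)}{\Gamma(\nu+1+i\omega)}\right|^2.$$

This satisfies Eq. (1) for every $\nu\ne1$. The random acceleration and random jerk processes correspond to $\nu=3/2$ and $\nu=5/2$, and both are smooth.

For the random acceleration process, $\dot X$ is a Brownian motion $B$. In three dimensions,

$$\mathcal S(\eta)=\Big\langle\exp\Big(-\pi\int_0^\eta|B|\,dt\Big)\Big\rangle.$$

We evaluate this average by the method that Kac used in one dimension [23]. Let $F(\eta,y)$ be the same average for an initial speed $y$. By the Feynman–Kac formula, $w=yF$ solves

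$$\partial_\eta w=\tfrac12\partial_y^2w-\pi yw,\qquad w(\eta,0)=0,\qquad w(0,y)=y.$$

Put $k=(2\pi)^{1/3}$, and let $-z_n$ be the zeros of the Airy function. The eigenfunctions are ${\rm Ai}(ky-z_n)$, with decay rates $k^2z_n/2$ and squared norms ${\rm Ai}'(-z_n)^2/k$. Expanding $w$ and letting $y\to0$ in $w/y$ gives, for $\eta>0$,

$$\mathcal S(\eta)=\sum_{n\ge1}\frac{\int_0^\infty x\,{\rm Ai}(x-z_n)\,dx}{{\rm Ai}'(-z_n)}\,\exp\big[-(\pi^2/2)^{1/3}z_n\eta\big].$$

The tail is exponential, with rate $(\pi^2/2)^{1/3}z_1\approx3.98$.

For the mean, $\bar w(y)=\int_0^\infty w\,d\eta$ solves $\frac12\bar w''-\pi y\bar w=-y$. It vanishes at $y=0$ and grows at most linearly, so

$$\bar w(y)=\frac1\pi\Big[1-\frac{{\rm Ai}(ky)}{{\rm Ai}(0)}\Big].$$

Using $-{\rm Ai}'(0)/{\rm Ai}(0)=3^{1/3}\Gamma(2/3)/\Gamma(1/3)$, we find

$$\int_0^\infty\mathcal S\,d\eta=\bar w'(0)=\Big(\frac6{\pi^2}\Big)^{1/3}\frac{\Gamma(2/3)}{\Gamma(1/3)},$$

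which gives Eq. (11).

### C. Scaled processes

If $X$ satisfies Eq. (1), so does $t^pX(t^{p'})$ for $p'>0$ and $p+p'H>0$, because this operation only dilates the argument of $U$. The exponent $K$ and the variance $v$ are unchanged, while

$$H\to p+p'H,\qquad\sigma\to p'^K\sigma.$$

Starting from an FBM of index $K$, every shape parameter $\beta=p'+p/K>0$ can be reached. In the marginal case $K=1/d$,

$$\mu=\frac{p'}{p'+pd}.$$

A pure change of clock ($p=0$) leaves $\mu=1$. A time-dependent amplitude ($p\neq0$) makes $\mu$ vary continuously over $(0,\infty)$.
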